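\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbb I}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\mh}{\mathcal H}
\newcommand{\md}{\mathcal D}
\newcommand{\mg}{\mathcal G}
\newcommand{\fR}{\mathfrak R}
\newcommand{\om}{\Omega_T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\title[Global-in-time limit from the BGK-alignment model]{From BGK-alignment model to the pressured Euler-alignment system: the global-in-time limit for large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

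\begin{abstract}
We prove a global-in-time hydrodynamic limit from the BGK-alignment model to the isentropic Euler-alignment system with a non-integrable communication weight $|x|^{-\alpha}$. The initial data are arbitrary with bounded entropy, and no regular solution of the limit system is needed. For $\gamma=1+\frac2d$ the result covers $2\le\alpha<4$ in two dimensions and $3\le\alpha<\frac{22}5$ in three. Along subsequences, the distribution function converges strongly to a local equilibrium, and the nonlinear pressure is identified. If the model contains a Rayleigh friction, however weak, the limit is a weak solution in the usual sense. Without friction, it is a weak solution up to a possible concentration of kinetic energy in the vacuum. The proof replaces the relative entropy method by a form of Serre's determinant inequality that tolerates the singular force.
\end{abstract}

\maketitle
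\tableofcontents

\section{Introduction}

The aim of this paper is to derive from a kinetic equation, for all times and for large data, the isentropic Euler-alignment system (EAS)
\begin{equation}\label{EAS}
\begin{aligned}
&\pa_t\rho+\nabla_x\cdot(\rho u)=0,\qquad (t,x)\in\R_+\times\T^d,\\
&\pa_t(\rho u)+\nabla_x\cdot(\rho u\otimes u+p\,\I_d)
=-\rho\int_{\T^d}\phi_\alpha(x-y)(u(x)-u(y))\rho(y)\,dy-b\big(\rho|u|^2+(d+2)p\big)u .
\end{aligned}
\end{equation}
The unknowns are the density $\rho$ and the velocity $u$ on $\T^d=\R^d/\mathbb Z^d$. The pressure is $p=p(\rho)=\kappa\rho^\gamma$ with $1<\gamma\le1+\frac2d$. The communication weight is
\[
\phi_\alpha(x)=|x|^{-\alpha},\qquad \alpha\ge d,
\]
where $|x|$ is the distance to the origin in $\T^d$. The constant $b\ge0$ is the strength of a Rayleigh friction $-b|v|^2v$, a common ingredient of swarming models \cite{KMT13}. The choice $b=0$ gives the usual EAS.

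System \eqref{EAS} is the hydrodynamic counterpart of the Cucker--Smale model \cite{CS07}. Weights with $\alpha\ge d$ are called strongly singular. For $d<\alpha<d+2$ the alignment acts as a fractional viscosity of order $\alpha-d$, which degenerates in the vacuum. In one dimension this leads to global regularity in the pressureless case \cite{DKRT18,ST17}, and in some cases with pressure \cite{CDS20}. For the theory of regular solutions with pressure in several dimensions we refer to \cite{CTT21,CJ26}.

\subsection{Derivation of EAS from mesoscopic descriptions}
The first two velocity moments of the kinetic Cucker--Smale equation do not form a closed system. Two kinds of closure have been justified.

\subsubsection{Pressureless EAS}
For regular weights, the monokinetic closure was obtained from a kinetic equation in \cite{FK19} and from particles in \cite{CC21}, as long as the limit is smooth. Fabisiak and Peszek \cite{FP24} showed that a strongly singular weight forces monokineticity by itself. They deduced a global mean-field limit for $d=1$, and a conditional one for $d=2$.

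\subsubsection{Pressured EAS}
A pressure appears when a fast relaxation drives the velocity distribution to a non-degenerate equilibrium. The isothermal EAS was derived in \cite{KMT15} for bounded weights and in \cite{CK23} for weakly singular ones; see \cite{ShT26} for nonlinear alignment. Without alignment, isentropic gas dynamics was derived from Bouchut's BGK model \cite{Bou99} in \cite{BV05,KS25}, and from a nonlinear Fokker--Planck equation in \cite{CK26}. Choi and Hwang \cite{CH24} introduced the BGK-alignment model and derived \eqref{EAS} with $b=0$, $\gamma=1+\frac2d$ and $\alpha<2$. Their paper is the starting point of this one.

All these results with pressure use the relative entropy method. They need well-prepared data and a Lipschitz solution of the limit system, and they stop when that solution breaks down. Limits beyond this time are known for gas dynamics in one dimension, where a large family of entropies is available \cite{BB02}. In several dimensions they are known in incompressible regimes, as in the Navier--Stokes limit of Golse and Saint-Raymond \cite{GSR04}. We are not aware of a global-in-time, large-data limit from a kinetic equation to a compressible gas with nonlinear pressure in dimension $d\ge2$. The obstacle is that velocity averaging degenerates in the Euler scaling, so that nothing seems to prevent the density from oscillating. We show that a strongly singular alignment does prevent it.

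\subsection{Outline of methodology}
For a distribution function $f$ we write $\rho_f=\int f\,dv$ and $m_f=\rho_fu_f=\int vf\,dv$, with $u_f=0$ where $\rho_f=0$. The BGK-alignment model is
\begin{equation}\label{BGK}
\pa_tf^\e+v\cdot\nabla_xf^\e+\nabla_v\cdot(F^\e[f^\e]f^\e)=\frac1\e(M[f^\e]-f^\e),\qquad f^\e|_{t=0}=f^\e_0,
\end{equation}
where $F^\e[f]=\phi^\e_\alpha*m_f-v\,\phi^\e_\alpha*\rho_f-G^\e(v)$. The weight is regularized as in \cite{CH24}, and the friction is truncated at large speeds:
\[
\phi^\e_\alpha(x)=(\e^\beta+|x|^2)^{-\alpha/2},\qquad G^\e(v)=b\,g^\e(|v|^2)\,v,\qquad g^\e(s)=\frac{s}{1+\e^{1/8}s}.
\]
The equilibrium is that of \cite{Bou99}, up to normalizing constants: $M[f]=M_{\rho_f,u_f}$, where
\[
M_{\rho,u}(v)=\Big(\mu-\frac12|v-u|^2\Big)_+^{n/2},\qquad n=\frac2{\gamma-1}-d\ge0 .
\]
Here $\mu=\mu(\rho)$ is the constant multiple of $\rho^{\gamma-1}$ for which $\int M_{\rho,u}\,dv=\rho$. For $n=0$, that is $\gamma=1+\frac2d$, the formula denotes the indicator function of a ball, and \eqref{BGK} with $b=0$ is the model of \cite{CH24}. The constant $\kappa$ is fixed by $\int(v-u)\otimes(v-u)M_{\rho,u}\,dv=p(\rho)\I_d$. The kinetic entropy is
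\[
\mh(f)=\iint_{\T^d\times\R^d}H(f)\,dxdv,\qquad H(f)=\frac{|v|^2}2f+\Psi(f),\qquad \Psi(f)=\frac n{n+2}f^{1+\frac2n},
\]
with $\Psi=0$ if $n=0$. The macroscopic energy and the alignment dissipation are
\[
E(\rho,m)=\frac{|m|^2}{2\rho}+\frac{p(\rho)}{\gamma-1},\qquad
\md(\rho,u)=\frac12\iint_{\T^d\times\T^d}\phi_\alpha(x-y)|u(x)-u(y)|^2\rho(x)\rho(y)\,dxdy .
\]
We write $\md^\e$ for the same expression with $\phi_\alpha^\e$ in place of $\phi_\alpha$.

The proof has three steps. First, we bound the entropy and its dissipation uniformly in $\e$. This is not immediate, because the Cucker--Smale force compresses phase space at a rate that diverges as $\e\to0$. For $n>0$ this difficulty is pointed out in \cite[Section 1.4]{CH24}. For $n=0$ the equilibrium minimizes the kinetic energy only under the constraint $f\le1$, which the force does not preserve. We show that in both cases the compression cancels, to leading order, against the thermal part of the work of the force.

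Second, let $\fR$ be the Reynolds stress, that is, the defect in the weak limit of $\rho^\e u^\e\otimes u^\e$. The dissipation bounds $\int\phi_\alpha*\rho\;d\tr\fR$. Since $\phi_\alpha$ is not integrable, $\phi_\alpha*\rho=\infty$ almost everywhere on $\{\rho>0\}$. Hence the velocity neither oscillates nor concentrates where there is mass. This mechanism is close to that of \cite{FP24}.

The third and main step shows that compactness of the velocity implies compactness of the density. Lions' method \cite{Lio98} is not available, because the velocity has too little regularity to renormalize the continuity equation, and the pressure is only bounded in $L^1$. We use instead the space-time tensor
\begin{equation}\label{tensor}
A=\begin{pmatrix}\rho&\rho u^{\mathsf T}\\ \rho u&\rho u\otimes u+p\,\I_d\end{pmatrix}\ge0,\qquad \det A=\rho p^d .
\end{equation}
Serre \cite{Ser18} discovered that testing such a tensor with the gradient of a solution of the Monge--Amp\`ere equation controls $\det A$. De Rosa, Serre and Tione \cite{DST20} proved in this way that $\int(\det A)^{1/d}$ is weakly upper semicontinuous. Their result requires the divergence of $A$ to be a bounded measure and $A$ to have extra integrability. Neither holds here: the alignment force and the non-equilibrium stress produce divergences of tensors that are merely small in $L^1$. We therefore replace the Monge--Amp\`ere potential by an envelope whose spatial Hessian is bounded. Where the envelope leaves the potential, its Hessian has a maximal eigenvalue, which controls the pressure directly. The resulting inequality excludes both concentration and oscillation of the pressure.

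\subsection{Main results}
Let $T>0$ and $\om=(0,T)\times\T^d$. We assume throughout that
\begin{equation}\label{range}
d\le\alpha<\alpha_*:=2+2d\Big(1-\frac1{\min\{\gamma,2\}}\Big),\qquad 0<\beta\le\frac1{4(\alpha+1)} .
\end{equation}
We call $f_0\ge0$ \emph{admissible} if it has unit mass, $\mh(f_0)<\infty$, and $f_0\le1$ in the case $n=0$.

\begin{definition}
A weak solution of \eqref{BGK} on $[0,T]$ is a function $f^\e\ge0$ that solves \eqref{BGK}, with its initial condition, in the sense of distributions, and for which $\|f^\e(t)\|_{L^1}+\mh(f^\e(t))$ is bounded on $[0,T]$. If $n=0$ we also require $f^\e\in L^\infty$.
\end{definition}

\begin{theorem}[Existence of kinetic solutions]\label{thm:ex}
There is $\e_0=\e_0(d,\alpha,b)>0$ such that, for $\e\le\e_0$, every admissible datum gives rise to a weak solution of \eqref{BGK} on $[0,T]$.
\end{theorem}

\begin{definition}\label{def:EAS}
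Let $\rho\ge0$ and $m=\rho u$ be weakly continuous from $[0,T]$ to $L^1(\T^d)$, with $E(\rho,m)\in L^\infty(0,T;L^1)$, $\md(\rho,u)\in L^1(0,T)$ and $b(\rho|u|^2+p)u\in L^1(\om)$. Let $\fR=\fR_t(dx)\,dt$, where $(\fR_t)$ is a bounded family of measures with values in the non-negative symmetric matrices. We say that $(\rho,u)$ is a weak solution of \eqref{EAS} with defect $\fR$ if $\pa_t\rho+\nabla_x\cdot m=0$ in the sense of distributions and, for all $\varphi\in C^1_c([0,T)\times\T^d;\R^d)$,
\begin{align*}
&\int_{\T^d}m(0)\cdot\varphi(0)\,dx+\int_{\om}\big(m\cdot\pa_t\varphi+(\rho u\otimes u+p\,\I_d):\nabla_x\varphi\big)\,dxdt+\int_{\om}\nabla_x\varphi:d\fR\\
&\quad=\frac12\int_0^T\!\!\iint\phi_\alpha(x-y)(u(x)-u(y))\cdot(\varphi(x)-\varphi(y))\rho(x)\rho(y)\,dxdydt
+b\int_{\om}(\rho|u|^2+(d+2)p)\,u\cdot\varphi\,dxdt .
\end{align*}
If $\fR=0$ we simply call it a weak solution.
\end{definition}

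\begin{theorem}[Global hydrodynamic limit]\label{thm:main}
Let $1<\gamma\le1+\frac2d$, $b\ge0$, and assume \eqref{range}. Let $T>0$ be arbitrary. Let $f^\e$ be any weak solutions of \eqref{BGK} on $[0,T]$ whose data are admissible and satisfy
\[
\mh_0:=\limsup_{\e\to0}\mh(f_0^\e)<\infty .
\]
Write $(\rho^\e,u^\e)=(\rho_{f^\e},u_{f^\e})$. Then every sequence $\e\to0$ has a subsequence for which the following holds.
\begin{enumerate}[\rm(a)]
\item There is a pair $(\rho,u)$ such that
\begin{align*}
&\rho^\e\to\rho\ \text{ in }L^\gamma(\om),\qquad \rho^\e u^\e\to\rho u\ \text{ in }L^1(\om),\qquad f^\e\to M_{\rho,u}\ \text{ in }L^1(\om\times\R^d),\\
&\int_{\R^d}(v-u^\e)\otimes(v-u^\e)f^\e\,dv\to p(\rho)\I_d\ \text{ in }L^1(\om).
\end{align*}
Moreover $(\rho^\e,\rho^\e u^\e)(t)\rightharpoonup(\rho,\rho u)(t)$ in $L^1(\T^d)$ for every $t\in[0,T]$, including $t=0$.
\item The pair $(\rho,u)$ is a weak solution of \eqref{EAS} with a defect $\fR$, and for almost every $t$
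\begin{equation}\label{energy}
\int_{\T^d}\Big(E(\rho,\rho u)(t)\,dx+\frac12\,d\tr\fR_t\Big)
+\int_0^t\Big(\md(\rho,u)+\int_{\T^d}\phi_\alpha*\rho\;d\tr\fR_s+b\int_{\T^d}(\rho|u|^2+(d+2)p)|u|^2dx\Big)ds\le\mh_0 .
\end{equation}
\item If $b>0$, then $\fR=0$. Thus $(\rho,u)$ is a weak solution of \eqref{EAS}.
\item If $b=0$, then $\fR$ is concentrated on the set $Z=\{(t,x):\phi_\alpha*\rho(t,x)<\infty\}$. This set lies in the vacuum: $\int_Z\rho\,dxdt=0$, and at each of its points $\int_{B_r(x)}\rho(t,y)\,dy=o(r^\alpha)$ as $r\to0$.
\end{enumerate}
\end{theorem}

\subsection{Remarks}
\begin{enumerate}[(i)]
\item The data need not be small, regular, bounded away from the vacuum or close to a local equilibrium. They need not converge strongly either. On the other hand, the convergence holds along subsequences and without a rate.

\item For $b=0$ we do not prove that $\fR=0$. The strong convergence in (a), and with it the pressure law, is unconditional. What remains possible is that a vanishing amount of mass carries kinetic energy through the vacuum at diverging speed. By (d), there is no defect in any open set where $\rho$ is bounded below. The proof of (c) shows that there is none at all if $\int_0^T\!\iint|v|^{2+\delta}f^\e$ is bounded for some $\delta>0$.

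\item In the physical dimensions, condition \eqref{range} reads as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
&$d=1$&$d=2$&$d=3$\\
\hline
range of $\alpha$ for $\gamma=1+2/d$&$[1,3)$&$[2,4)$&$[3,22/5)$\\
\hline
$\gamma$ for which the range is not empty&$(1,3]$&$(1,2]$&$(6/5,5/3]$\\
\hline
\end{tabular}
\end{center}
For $d\le2$ and $\gamma=1+\frac2d$ this is the whole strongly singular range $d\le\alpha<d+2$. For $d\ge5$ the range is empty. The condition on $\beta$ has not been optimized.

\item The lower bound $\alpha\ge d$ is the natural threshold for compactness. For $d\ge2$ and $b=0$, the shear flows $\rho=1$, $u=e^{-\lambda_kt}\sin(2\pi kx_2)e_1$ solve \eqref{EAS} with $\lambda_k=\int\phi_\alpha(y)(1-\cos2\pi ky_2)\,dy$. If $\alpha<d$, then $\lambda_k$ is bounded, and these solutions have no strongly convergent subsequence. In particular, Theorem \ref{thm:main} complements the result of \cite{CH24} and does not contain it.
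\end{enumerate}

\subsection{Organization of the paper}
Section \ref{sec:pre} contains the uniform entropy estimate and the construction of the convex test functions. In Section \ref{sec:hydro} we prove a compactness criterion for approximate solutions of isentropic gas dynamics and deduce Theorem \ref{thm:main}. Section \ref{sec:ex} proves Theorem \ref{thm:ex}.

\section{Preliminaries}\label{sec:pre}

The letter $C$ denotes constants independent of $\e$, and $\e$ is assumed small. We set $\Lambda=\e^{-1/8}$. By \eqref{range} and the definition of $G^\e$,
\begin{equation}\label{Lambda}
\|\phi^\e_\alpha\|_{W^{1,\infty}}+\|\nabla G^\e\|_{W^{1,\infty}}\le C\Lambda,\qquad \nabla\cdot G^\e\ge0 .
\end{equation}

\subsection{Distance to the local equilibrium}
In this subsection $f=f(v)\ge0$ satisfies $\int(f+H(f))\,dv<\infty$. We write $\rho,u,M$ for $\rho_f,u_f,M[f]$, and
\[
c=v-u,\qquad \Pi=\frac2{n+2}\Big(\mu-\frac12|c|^2\Big)_+^{1+\frac n2}.
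\]
Then $\nabla_v\Pi=-cM$, and $\Pi=\frac2n\Psi(M)$ if $n>0$. Integration by parts and homogeneity in $\mu$ give
\begin{equation}\label{moments}
\int\Pi\,dv=p=\frac{\gamma-1}\gamma\rho\mu,\qquad\int H(M)\,dv=E(\rho,\rho u).
\end{equation}
We measure the distance from $f$ to $M$ by
\[
W=\int\Big((\mu+|c|^2)|f-M|+|\Psi(f)-\Psi(M)|\Big)dv ,
\]
and we define the dissipation
\[
D=\int(H(f)-H(M))\,dv\quad\text{if }n>0,\qquad
D=\int_{\{M=0\}}\Big(\frac{|c|^2}2-\mu\Big)f\,dv+\int\Pi\,(1-f)_+\,dv\quad\text{if }n=0 .
\]
Since $f$ and $M$ have the same mass and momentum,
\begin{equation}\label{D0}
\int(H(f)-H(M))\,dv=\int\Big(\frac{|c|^2}2-\mu\Big)(f-M)\,dv=D-\int\Pi\,(f-1)_+\,dv\qquad\text{if }n=0 .
\end{equation}
The next lemma is essentially in \cite{BV05,KS25}; see also \cite{CK26}. We include a short proof.

\begin{lemma}\label{lem:W}
Let $0<\tau\le\frac12$. If $n=0$, assume also that $f\le1+\tau$. Then $D\ge0$ and $W\le C(\tau p+D/\tau)$.
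\end{lemma}

\begin{proof}
Let $n>0$. For $s>0$ put $e(v,s)=\frac12|c|^2+s^{2/n}$ and $\chi(v,s)=\mathbf 1_{s<f(v)}-\mathbf 1_{s<M(v)}$. Since $\{s<M\}=\{e<\mu\}$, we have $(e-\mu)\chi\ge0$. Using again the equality of mass and momentum,
\[
D=\iint|e-\mu||\chi|\,dsdv,\qquad W\le2\iint(\mu+e)|\chi|\,dsdv .
\]
The set $\{e<\lambda\}$ has measure $\rho(\lambda/\mu)^{1/(\gamma-1)}$. Hence the shell $\{|e-\mu|<\tau\mu\}$ has measure at most $C\tau\rho$, and it contributes at most $C\tau p$ to $W$. Outside the shell, $\mu+e\le3|e-\mu|/\tau$. This proves the claim.

For $n=0$ the same argument, with $e=\frac12|c|^2$, bounds every part of $W$ except $\int_{\{M=1\}}(\mu+|c|^2)(f-1)_+\,dv$. This part is at most $3\tau\mu\rho$.
\end{proof}

\begin{lemma}\label{lem:G}
Let $\mg=\int G^\e f\,dv$ and $\mg_M=\int G^\e M\,dv$. Then
\[
u\cdot\mg_M\ge\frac b2\rho|u|^2g^\e(|u|^2),\qquad|\mg_M|^2\le C(u\cdot\mg_M)\,E(\rho,\rho u),\qquad|\mg-\mg_M|\le C\Lambda\sqrt{\rho W}.
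\]
\end{lemma}

\begin{proof}
Put $w=|u|^2+|c|^2$, $g_\pm=g^\e(w\pm2u\cdot c)$ and $\Gamma=b\int g^\e(w)M\,dv$. As $M$ is even in $c$,
\[
\mg_M=\frac b2\int\big((g_++g_-)u+(g_+-g_-)c\big)M\,dv .
\]
The function $g^\e$ is increasing, concave and vanishes at $0$. Therefore
\[
g^\e(w)\le g_++g_-\le2g^\e(w),\qquad(g_+-g_-)\,u\cdot c\ge0,\qquad|g_+-g_-|\le4|u||c|\,g^\e(w)/w .
\]
It follows that $u\cdot\mg_M\ge\frac12|u|^2\Gamma$ and $|\mg_M|\le3|u|\Gamma$. Since $b\rho g^\e(|u|^2)\le\Gamma\le CE$, the first two bounds follow. For the last one, write $\mg-\mg_M=\int(G^\e(v)-G^\e(u))(f-M)\,dv$, and use \eqref{Lambda} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Uniform entropy estimate on $f^\e$}
In the case $n=0$ we use the following theorem of Serre \cite{Ser18,Ser19}. If $S\in L^1(\R^{d+1})$ is a compactly supported field of non-negative symmetric matrices whose row-wise divergence is a finite measure, then
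\begin{equation}\label{serre}
\int_{\R^{d+1}}(\det S)^{1/d}\le C_d\|\operatorname{Div}S\|_{\mathcal M}^{1+1/d}.
\end{equation}

\begin{proposition}\label{prop:ent}
Let $f^\e$ be as in Theorem \ref{thm:main}, and let $W^\e$, $\mg^\e_M$ be the quantities above for $f^\e(t,x,\cdot)$. Then $f^\e(t)$ has unit mass and, for small $\e$ and all $t\le T$,
\begin{equation}\label{ent}
\int_{\T^d}E(\rho^\e,\rho^\e u^\e)(t)\,dx+\int_0^t\Big(\md^\e(\rho^\e,u^\e)+\int_{\T^d}u^\e\cdot\mg^\e_M\,dx\Big)ds\le\mh(f^\e_0)+C\e^{1/8}.
\end{equation}
Moreover,
\begin{equation}\label{Wsmall}
\int_{\om}W^\e\,dxdt\le C\sqrt\e .
\end{equation}
\end{proposition}

\begin{proof}
We drop the superscript $\e$ from the solution, and write $F=F^\e[f]$ and $\sigma=-\nabla_v\cdot F$. The field $(v,F)$ is locally Lipschitz in $(x,v)$ and grows at most linearly. Hence $f$ is the unique solution of the linear equation with this field and with source $M/\e$, and along the characteristics $(X(s),V(s))$
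\begin{equation}\label{char}
\frac{d}{ds}f=\sigma f+\frac1\e(M-f).
\end{equation}
This justifies the balance laws below, and shows that the mass is conserved and that $\mh(f(t))$ is continuous. By \eqref{Lambda}, $0\le\sigma\le C\Lambda$ and $|\nabla_vF|\le C\Lambda$. If $n=0$, then $M\le1$ and $f_0\le1$, so \eqref{char} gives
\begin{equation}\label{fmax}
f\le1+C\e\Lambda\le1+\sqrt\e .
\end{equation}
In both cases, \eqref{moments}, \eqref{D0} and Lemma \ref{lem:W} with $\tau=\sqrt\e$ yield
\begin{equation}\label{EH}
\int E\,dx\le(1+C\e\Lambda)\mh(f),\qquad W\le C\sqrt\e\,(E+D/\e).
\end{equation}

\medskip\noindent\textbf{Step 1: the work of the force.}
We split $v=u+c$. Symmetrizing in $(x,y)$, we find
\[
\iint u\cdot Ff\,dxdv=-\md^\e(\rho,u)-\int u\cdot\mg\,dx .
\]
Since $\int c(f-M)\,dv=0$ and $cM=-\nabla_v\Pi$,
\[
\int c\cdot Ff\,dv=\int c\cdot FM\,dv+\int c\cdot(F(v)-F(u))(f-M)\,dv=-\int\sigma\Pi\,dv+O(\Lambda W).
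\]
By Lemma \ref{lem:G}, $|u\cdot(\mg-\mg_M)|\le C\Lambda\sqrt{EW}$. By \eqref{EH}, $\Lambda(W+\sqrt{EW})\le C\e^{1/8}(E+D/\e)$. Setting $\mathcal J=\md^\e(\rho,u)+\int u\cdot\mg_M\,dx\ge0$, we obtain
\begin{equation}\label{work}
\iint v\cdot Ff\,dxdv+\mathcal J\le-\iint\sigma\Pi\,dxdv+C\e^{1/8}\int(E+D/\e)\,dx .
\end{equation}

\medskip\noindent\textbf{Step 2: the case $n>0$.}
We have $f\Psi'(f)-\Psi(f)=\frac2n\Psi(f)$ and, by convexity, $H'(f)(M-f)\le H(M)-H(f)$. Thus
\[
\frac d{dt}\mh(f)+\frac1\e\int D\,dx\le\iint v\cdot Ff\,dxdv+\frac2n\iint\sigma\Psi(f)\,dxdv .
\]
As $\frac2n\Psi(M)=\Pi$, the last term differs from $\iint\sigma\Pi$ by at most $C\Lambda\int W$. Combining this with \eqref{work} and \eqref{EH}, we get for small $\e$
\begin{equation}\label{balance}
\mh(f(t))+\int_0^t\Big(\frac1{2\e}\int D\,dx+\mathcal J\Big)ds\le\mh(f_0)+C\e^{1/8}Y(t)^3,\qquad Y(t):=1+\sup_{s\le t}\mh(f(s)).
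\end{equation}

\medskip\noindent\textbf{Step 3: the case $n=0$.}
By \eqref{D0} and \eqref{work}, inequality \eqref{balance} holds with the additional term
\[
\mathcal R=\int_0^t\iint\Pi\,\Big(\frac{(f-1)_+}\e-\sigma\Big)\,dxdvds
\]
on the right. We show that $\mathcal R\le C\e^{1/6}Y^3$, where $Y=Y(t)$.

Consider the characteristic through $(x,v)$ at a time $t'\le t$. We have $|\dot V|\le C\Lambda(Y+|V|)$, and hence $Y+|V(s)|\le(Y+|v|)e^{C\Lambda(t'-s)}$ for $s\le t'$. Recall that $\sigma=d\,\phi^\e_\alpha*\rho+\nabla\cdot G^\e$ and $\pa_t(\phi^\e_\alpha*\rho)=-\nabla\cdot(\phi^\e_\alpha*m)$. By \eqref{Lambda}, the derivative of $\sigma$ along the characteristic is at most $C\Lambda^2(Y+|V|)$ in absolute value. Interpolating with $0\le\sigma\le C\Lambda$, we get
\[
|\sigma(s,X(s),V(s))-\sigma(t',x,v)|\le C\Lambda^{5/3}\big((t'-s)(Y+|v|)\big)^{2/3}e^{C\Lambda(t'-s)} .
\]
By \eqref{char} and \eqref{fmax}, $\frac d{ds}(f-1)\le-\frac1\e(f-1)+\sigma+C\e\Lambda^2$. Since $f_0\le1$, it follows that
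\[
\frac{(f-1)_+}\e(t',x,v)\le\int_0^{t'}\frac{e^{-(t'-s)/\e}}\e\,\sigma(s,X(s),V(s))\,ds+C\e\Lambda^2\le\sigma(t',x,v)+C\e^{2/3}\Lambda^2Y(1+|v|)^{2/3}.
\]
Young's inequality gives $\mu|u|^{2/3}\le|u|^2+\mu^{3/2}$, and $\mu$ is a multiple of $\rho^{2/d}$. So
\[
\int\Pi\,(1+|v|)^{2/3}dv\le C\rho\mu\,(1+|u|^{2/3}+\mu^{1/3})\le C(\rho+\rho|u|^2+\rho^{1+3/d}).
\]

To bound the last term, apply \eqref{serre} to $S=\mathbf 1_{(0,t)}\,\zeta(x)\int(1,v)\otimes(1,v)f\,dv$. Here $f$ is extended periodically, and $\zeta\in C_c^\infty(\R^d)$ is non-negative and equal to $1$ on the unit cube. The mass and momentum balances give $\|\operatorname{Div}S\|_{\mathcal M}\le C\Lambda Y$. On $(0,t)\times[0,1]^d$ we have $\det S=\rho\det\int c\otimes c\,f\,dv$. A volume-preserving linear change of $c$ makes the last matrix a multiple of the identity. Since $f\le2$, its trace is then at least $C^{-1}\rho^{1+2/d}$. Thus $(\det S)^{1/d}\ge C^{-1}\rho^{1+3/d}$, and
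\[
\int_0^t\int\rho^{1+3/d}\,dxds\le C(\Lambda Y)^2 .
\]
Altogether $\mathcal R\le C\e^{2/3}\Lambda^4Y^3=C\e^{1/6}Y^3$. Hence \eqref{balance} holds for $n=0$ too.

\medskip\noindent\textbf{Step 4: conclusion.}
Since $Y$ is continuous, \eqref{balance} implies $Y(T)\le\mh(f_0)+2$ for small $\e$. Then \eqref{ent} and \eqref{Wsmall} follow from \eqref{balance} and \eqref{EH}.
\end{proof}

\subsection{Convex test functions with bounded spatial Hessian}\label{ssec:convex}
From now on $N=d+1$ and $z=(t,x)$, and vectors of $\R^N$ are written $w=(w_0,w')$. The tensor \eqref{tensor} satisfies
\begin{equation}\label{Aww}
Aw\cdot w=\rho(w_0+u\cdot w')^2+p|w'|^2 .
\end{equation}

We recall the theorems of Brenier and McCann \cite{Bre91,McC97}; see \cite[Theorems 2.12 and 4.8]{Vil03}. Let $Q\subset\R^N$ be an open cube, $0\le h\in L^1(Q)$, and let $K\subset\R^N$ be compact and convex with $|K|=\int_Qh>0$. There is a convex function $\psi$ on $K$, unique up to a constant, whose gradient pushes $\mathbf 1_K\,dy$ forward to $h\mathbf 1_Q\,dz$. Since $\nabla\psi\in\overline Q$, it is Lipschitz. The function
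\[
\theta(z)=\max_{y\in K}\{z\cdot y-\psi(y)\}
\]
is convex on $\R^N$ and Lipschitz with constant $\max_K|y|$. Its Alexandrov Hessian satisfies $\det\nabla^2\theta=h$ almost everywhere on $\{h>0\}$. We call $\theta$ the potential of $(h,K)$.

\begin{lemma}\label{lem:convex}
Let $\theta$ be the potential of $(h,K)$. Let $A$ be given by \eqref{tensor}, with $E(\rho,\rho u)\in L^1(Q)$, and let $L,\delta>0$. There is a convex function $\tilde\theta\in C^{1,1}(\R^N)$ such that:
\begin{enumerate}[\rm(a)]
\item $|\nabla\tilde\theta|\le\max_K|y|$ and $0\le\nabla_x^2\tilde\theta\le L\,\I_d$;
\item $\|\tilde\theta-\theta_0\|_{L^\infty(\R^N)}\le\|\theta-\theta_0\|_{L^\infty(\R^N)}$ whenever $\frac L2|z|^2-\theta_0$ is convex;
\item $\displaystyle\int_Q\Big(\min\big\{N(h\rho p^d)^{1/N},Lp\big\}-A:\nabla^2\tilde\theta\Big)_+dz\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_0\ge L$, to be chosen large. Put $\mathsf L=\diag(L_0,L\,\I_d)$ and $P(z)=\frac12\mathsf Lz\cdot z$. Define
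\[
\tilde\theta(z)=\sup\Big\{\sum_i\lambda_i\big(\theta(z+y_i)-P(y_i)\big):\ \lambda_i>0,\ \sum_i\lambda_i=1,\ \sum_i\lambda_iy_i=0\Big\},
\]
where the sums are finite. Equivalently, $P-\tilde\theta$ is the convex envelope of $P-\theta$. Regularization by convex envelopes is a classical device; see for instance \cite{KK01}.

The function $\tilde\theta\ge\theta$ is a supremum of convex functions that are Lipschitz with the same constant as $\theta$. Since $P-\tilde\theta$ is convex as well, $0\le\nabla^2\tilde\theta\le\mathsf L$. This proves (a). The map $\theta\mapsto\tilde\theta$ is monotone, commutes with the addition of constants, and fixes every $\theta_0$ for which $P-\theta_0$ is convex. This proves (b).

For (c), let $z\in Q$ be a point where $\theta$ and $\tilde\theta$ have second-order expansions and $\det\nabla^2\theta\ge h$. Almost every point is of this kind. Put $X=\nabla^2\tilde\theta(z)$.

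If $\tilde\theta(z)=\theta(z)$, then $X\ge\nabla^2\theta(z)$. The arithmetic-geometric mean inequality gives
\[
A:X\ge N(\det A\,\det X)^{1/N}\ge N(h\rho p^d)^{1/N}.
\]

Suppose that $\tilde\theta(z)>\theta(z)$. Since $P-\theta$ is continuous and superlinear, the supremum defining $\tilde\theta(z)$ is attained, and the $y_i$ are not all zero. Then $P-\tilde\theta$ is affine on the convex hull of the points $z+y_i$, which contains a segment centered at $z$. As $\mathsf L-X\ge0$, there is $e\ne0$ with $Xe=\mathsf Le=:w$. The Cauchy--Schwarz inequality for $X\ge0$ gives $X\ge w\otimes w/(w\cdot e)$. Therefore, by \eqref{Aww},
\[
A:X\ge\frac{\rho(w_0+u\cdot w')^2+p|w'|^2}{w_0^2/L_0+|w'|^2/L}\ge\min\Big\{\frac{L_0\rho}2,\ \frac{p}{2|u|^2/L_0+1/L}\Big\}=:\ell ,
\]
where we used $w_0^2\le2(w_0+u\cdot w')^2+2|u|^2|w'|^2$.

In both cases $A:X\ge\min\{N(h\rho p^d)^{1/N},\ell\}$. We have $\ell\le Lp$, and $\ell\to Lp$ almost everywhere as $L_0\to\infty$. By dominated convergence, (c) holds for $L_0$ large enough.
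\end{proof}

We have no control on $L_0$. None is needed, because the errors in the momentum equation involve only spatial derivatives of the test function.

\section{Hydrodynamic limit from the BGK-alignment model to isentropic EAS}\label{sec:hydro}

\subsection{A compactness criterion}
The following statement makes no reference to the kinetic model and holds for every $\gamma>1$.

\begin{proposition}\label{prop:comp}
Let $\rho_k\ge0$ and $m_k=\rho_ku_k$ be such that $E(\rho_k,m_k)$ is bounded in $L^\infty(0,T;L^1(\T^d))$, and let $A_k$ be the associated tensors \eqref{tensor}. Suppose that $\rho_k\rightharpoonup\rho$ and $m_k\rightharpoonup m=\rho u$ in $L^1(\om)$, and that $\rho_ku_k\otimes u_k\rightharpoonup\rho u\otimes u+\fR$ as measures. Assume the following.
\begin{itemize}
\item[\bf(H1)] The measures $\fR$ and $\rho\,dxdt$ are mutually singular.
\item[\bf(H2)] For every $\omega>0$ there is $C_\omega$ such that, for all large $k$ and all Lipschitz $\Phi=(\Phi_0,\Phi')$ with compact support in $\om$,
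\[
\Big|\int_{\om}A_k:\nabla\Phi\,dz\Big|\le\omega\|\nabla_x\Phi'\|_{L^\infty}+C_\omega\|\Phi'\|_{L^\infty}.
\]
\end{itemize}
Then $\rho_k\to\rho$ in $L^\gamma(\om)$ and $m_k\to m$ in $L^1(\om)$.
\end{proposition}

\begin{proof}
Write $p_k=p(\rho_k)$. Let $Q\subset(0,T)\times\R^d$ be an open cube of side less than $1$, viewed as a subset of $\om$. Let $\zeta\in C_c^\infty(Q)$ with $0\le\zeta\le1$.

\medskip\noindent\textbf{Step 1: the pressure does not concentrate.}
For $R>1$ set $h_k=(p_k/\rho_k)\mathbf 1_{\{\rho_k>R\}}$, so that $\int_Qh_k\le C/R$. We may assume $\int_Qh_k>0$. Let $K_k$ be the ball centered at $0$ with volume $\int_Qh_k$; its radius is at most $CR^{-1/N}$. Apply Lemma \ref{lem:convex} to $(h_k,K_k)$ and $A_k$, with $L=1$ and $\delta=1/k$. On $\{\rho_k>R\}$ we have $(h_k\rho_kp_k^d)^{1/N}=p_k$. Hence
\[
\int\zeta p_k\mathbf 1_{\{\rho_k>R\}}\,dz\le\int\zeta A_k:\nabla^2\tilde\theta_k\,dz+\frac1k
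=\int A_k:\nabla(\zeta\nabla\tilde\theta_k)\,dz-\int A_k\nabla\zeta\cdot\nabla\tilde\theta_k\,dz+\frac1k .
\]
The tensors $A_k$ are bounded in $L^1$, $|\nabla\tilde\theta_k|\le CR^{-1/N}$, and $0\le\nabla_x^2\tilde\theta_k\le\I_d$. By (H2),
\[
\limsup_{k\to\infty}\int\zeta p_k\mathbf 1_{\{\rho_k>R\}}\,dz\le C\omega+C_{\omega,\zeta}R^{-1/N}.
\]
Let $R\to\infty$ and then $\omega\to0$. This shows that $(p_k)$ is locally equi-integrable in $\om$. As it is bounded in $L^\infty(0,T;L^1)$, it is equi-integrable in $\om$.

\medskip\noindent\textbf{Step 2: a determinant inequality in the limit.}
It suffices to prove the convergence along a subsequence. We may thus assume that $(\rho_k)$ generates a Young measure $\nu_z$, and we write $\overline{a(s)}(z)=\int a(s)\,d\nu_z(s)$. Then $\overline s=\rho$ and, by Step 1, $p_k\rightharpoonup\overline p$ in $L^1$. So, as measures,
\[
A_k\rightharpoonup\overline A+\diag(0,\fR),\qquad\overline A:=\rho\,(1,u)\otimes(1,u)+\diag(0,\overline p\,\I_d).
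\]

Let $B$ be a positive definite symmetric $N\times N$ matrix. Let $\xi$ be a continuous function on $[0,\infty)$, bounded between two positive constants. Set
\[
K=B\overline Q,\qquad h_k=a_k\det B\;\frac{\xi(\rho_k)}{\overline\xi},
\]
where the constant $a_k$ is chosen so that $\int_Qh_k=|K|$. Then $a_k\to1$ and $h_k\rightharpoonup\det B$ weakly-$*$ in $L^\infty(Q)$.

Let $\psi_k$ and $\theta_k$ be the functions associated with $(h_k,K)$ in Section \ref{ssec:convex}. The $\psi_k$ are convex and uniformly Lipschitz. If a subsequence converges uniformly, then its gradients converge almost everywhere, so the gradient of the limit pushes $\mathbf 1_K\,dy$ to $\det B\,\mathbf 1_Q\,dz$. By uniqueness, this gradient is $B^{-1}y$. After adding constants, we therefore have $\psi_k\to\frac12B^{-1}y\cdot y$ uniformly on $K$. It follows that, uniformly on $\R^N$,
\[
\theta_k\to\theta_0,\qquad\theta_0(z)=\frac12Bz\cdot z-\min_{y\in K}\frac12B^{-1}(y-Bz)\cdot(y-Bz).
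\]
The minimum is a convex function of $z$ and vanishes on $Q$. Hence $\frac L2|z|^2-\theta_0$ is convex for $L\ge\|B\|$.

Fix such an $L$, and let $\tilde\theta_k$ be given by Lemma \ref{lem:convex} for $A_k$, with $\delta=1/k$. By part (b) of that lemma, $\tilde\theta_k\to\frac12Bz\cdot z$ uniformly on $Q$. Since the $\tilde\theta_k$ are convex and the limit is smooth, $\nabla\tilde\theta_k\to Bz$ locally uniformly in $Q$. Thus the fields $\Phi_k=\zeta(\nabla\tilde\theta_k-Bz)$ tend to zero uniformly, while $\nabla_x\Phi_k'$ stays bounded. By (H2), $\int A_k:\nabla\Phi_k\to0$, and therefore
\[
\int\zeta A_k:\nabla^2\tilde\theta_k\,dz\to\int\zeta B:\overline A\,dz+\int\zeta B:\diag(0,d\fR).
\]
We now use Lemma \ref{lem:convex}(c) and the lower semicontinuity of non-negative Carath\'eodory integrands under convergence in the sense of Young measures. They give
\[
\int\zeta\int\min\Big\{N\Big(\frac{\det B\;\xi(s)\,s\,p(s)^d}{\overline\xi}\Big)^{1/N},\,Lp(s)\Big\}\,d\nu_z(s)\,dz\le\int\zeta B:\overline A\,dz+\int\zeta B:\diag(0,d\fR).
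\]
Let $L\to\infty$, by monotone convergence. Since $Q$ and $\zeta$ are arbitrary, we obtain an inequality between measures. We take absolutely continuous parts. By (H1), the density of $\fR$ vanishes almost everywhere on $\{\rho>0\}$. Hence
\[
N(\det B)^{1/N}\;\overline{(\xi\,s\,p^d)^{1/N}}\le\overline\xi^{\,1/N}\,B:\overline A\qquad\text{a.e. on }\{\rho>0\}.
\]
The exceptional set can be chosen independent of $B$, by taking $B$ in a countable dense set. On $\{\rho>0\}$ the matrix $\overline A$ is positive definite, with determinant $\rho\,\overline p^{\,d}$. Choosing $B=\overline A^{-1}$ at each point, we conclude that
\begin{equation}\label{detineq}
\overline{(\xi\,s\,p^d)^{1/N}}\le\big(\overline\xi\;\rho\;\overline p^{\,d}\big)^{1/N}\qquad\text{a.e. on }\{\rho>0\}.
\end{equation}

\medskip\noindent\textbf{Step 3: the density does not oscillate.}
In \eqref{detineq} take $\xi(s)=\min\{\kappa s^{\gamma-1},j\}+1/j$ and let $j\to\infty$. The left side tends to $\overline p$. After dividing by $\overline p^{\,d/N}>0$ we get
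\[
\overline{s^\gamma}\le\overline{s^{\gamma-1}}\;\overline s,\qquad\text{that is,}\qquad\iint(s-s')(s^{\gamma-1}-s'^{\,\gamma-1})\,d\nu_z(s)d\nu_z(s')\le0 .
\]
The integrand is positive for $s\ne s'$. So $\nu_z$ is a Dirac mass for almost every $z\in\{\rho>0\}$. On $\{\rho=0\}$ we have $\nu_z=\delta_0$, because $\rho_k\ge0$. Hence $\rho_k\to\rho$ in measure and, by Step 1, in $L^\gamma(\om)$.

\medskip\noindent\textbf{Step 4: the momentum.}
Let $w$ be a continuous vector field on $\overline{\om}$. Then $\rho_k|u_k-w|^2\rightharpoonup\rho|u-w|^2+\tr\fR$. Let $\delta>0$. By (H1) there is a continuous function $0\le\chi\le1$ with $\int\chi\,d\tr\fR\le\delta$ and $\int(1-\chi)\rho\,dz\le\delta$. Applying the Cauchy--Schwarz inequality with the weights $\chi$ and $1-\chi$, we find
\[
\limsup_{k\to\infty}\|m_k-\rho_kw\|_{L^1}\le C\Big(\int\rho|u-w|^2dz+\delta\Big)^{1/2}+C_w\sqrt\delta .
\]
Let $\delta\to0$. Since $\rho_kw\to\rho w$ in $L^1$, we obtain $\limsup_k\|m_k-m\|_{L^1}\le C\|u-w\|_{L^2(\rho\,dz)}$. Continuous fields are dense in $L^2(\rho\,dz)$, so $m_k\to m$ in $L^1(\om)$.
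\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Write $m^\e=\rho^\e u^\e$, $p^\e=p(\rho^\e)$ and $\mg^\e=\int G^\e f^\e dv$. We pass to subsequences without relabeling. The moments of \eqref{BGK} are
\begin{equation}\label{mom}
\pa_t\rho^\e+\nabla_x\cdot m^\e=0,\qquad
\pa_tm^\e+\nabla_x\cdot(\rho^\e u^\e\otimes u^\e+p^\e\I_d+\Sigma^\e)=\mathcal A^\e-\mg^\e,
\end{equation}
where
\[
\Sigma^\e=\int(v-u^\e)\otimes(v-u^\e)(f^\e-M[f^\e])\,dv,\qquad\mathcal A^\e=\rho^\e\,\phi^\e_\alpha*m^\e-m^\e\,\phi^\e_\alpha*\rho^\e .
\]
By Proposition \ref{prop:ent}, $E(\rho^\e,m^\e)$ is bounded in $L^\infty(0,T;L^1)$ and $\md^\e(\rho^\e,u^\e)$ is bounded in $L^1(0,T)$. Since $|\Sigma^\e|\le W^\e$, that proposition and Lemma \ref{lem:G} also give
\begin{equation}\label{errors}
\|\Sigma^\e\|_{L^1(\om)}\le C\sqrt\e,\qquad\|\mg^\e-\mg^\e_M\|_{L^2(0,T;L^1)}\le C\e^{1/8},\qquad\|\mg^\e_M\|_{L^2(0,T;L^1)}\le C .
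\end{equation}

\medskip\noindent\textbf{Step 1: the singular force.}
For a Lipschitz field $\varphi$,
\[
\int\mathcal A^\e\cdot\varphi\,dx=-\frac12\iint\phi^\e_\alpha(x-y)(u^\e(x)-u^\e(y))\cdot(\varphi(x)-\varphi(y))\rho^\e(x)\rho^\e(y)\,dxdy .
\]
Let $0<r<\frac12$, and let $0\le\chi_r\le1$ be even and continuous, equal to $1$ on $B_{r/2}$ and to $0$ outside $B_r$. We split $\mathcal A^\e=\mathcal A^\e_{<r}+\mathcal A^\e_{>r}$ according to $\phi^\e_\alpha=\chi_r\phi^\e_\alpha+(1-\chi_r)\phi^\e_\alpha$.

Put $\gamma_0=\min\{\gamma,2\}$ and $1/q=2-2/\gamma_0$. Young's convolution inequality and \eqref{range} give
\[
\iint_{|x-y|<r}|x-y|^{2-\alpha}\rho^\e(x)\rho^\e(y)\,dxdy\le\big\||x|^{2-\alpha}\big\|_{L^q(B_r)}\|\rho^\e\|_{L^{\gamma_0}}^2\le Cr^{\alpha_*-\alpha}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{nearfar}
\Big|\int\mathcal A^\e_{<r}\cdot\varphi\,dx\Big|\le Cr^{\frac{\alpha_*-\alpha}2}\md^\e(\rho^\e,u^\e)^{1/2}\|\nabla\varphi\|_{L^\infty},\qquad
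\|\mathcal A^\e_{>r}\|_{L^1(\T^d)}\le Cr^{-\alpha}.
\end{equation}
Together with \eqref{mom} and \eqref{errors}, this proves (H2) for $(\rho^\e,m^\e)$: given $\omega$, choose first $r$ and then $\e$ small. Lipschitz test functions are allowed in \eqref{mom} by mollification, since for fixed $\e$ all the terms are integrable.

\medskip\noindent\textbf{Step 2: weak limits.}
The families $\rho^\e$ and $m^\e$ are bounded in $L^\infty(0,T;L^\gamma)$ and $L^\infty(0,T;L^{2\gamma/(\gamma+1)})$. The momentum flux in \eqref{mom} equals $\int v\otimes vf^\e dv$, which is bounded in $L^\infty(0,T;L^1)$ by \eqref{balance}. With \eqref{errors} and \eqref{nearfar}, this shows that $\pa_t\rho^\e$ and $\pa_tm^\e$ are bounded in $L^2(0,T;(C^1(\T^d))^*)$. By the Arzel\`a--Ascoli theorem, $(\rho^\e,m^\e)(t)\rightharpoonup(\rho,m)(t)$ uniformly for $t\in[0,T]$. In particular,
\begin{equation}\label{conv}
k^\e*\rho^\e\to k*\rho\quad\text{and}\quad k^\e*m^\e\to k*m\quad\text{uniformly on }\overline{\om},\qquad\text{whenever }k^\e\to k\text{ in }C(\T^d).
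\end{equation}
For each vector $e$, the function $(\rho,m)\mapsto(m\cdot e)^2/\rho$ is convex and lower semicontinuous. Hence $m=\rho u$ with $\rho|u|^2\in L^\infty(0,T;L^1)$, and
\[
\rho^\e u^\e\otimes u^\e\rightharpoonup\rho u\otimes u+\fR
\]
for a defect $\fR\ge0$ as in Definition \ref{def:EAS}.

\medskip\noindent\textbf{Step 3: the defect lies in the vacuum.}
For $j\ge1$ let $k^\e=\min\{\phi^\e_\alpha,j\}$, which converges uniformly to $k=\min\{\phi_\alpha,j\}$. Expanding the square,
\[
\md^\e(\rho^\e,u^\e)\ge\int\big(\rho^\e|u^\e|^2\,k^\e*\rho^\e-m^\e\cdot k^\e*m^\e\big)\,dx .
\]
Integrate in time and use \eqref{conv}. The limit of the right side is
\[
\int_0^t\Big(\frac12\iint k(x-y)|u(x)-u(y)|^2\rho(x)\rho(y)\,dxdy+\int k*\rho\;d\tr\fR_s\Big)ds .
\]
Letting $j\to\infty$, we obtain for every $t\le T$
\begin{equation}\label{lsc}
\int_0^t\Big(\md(\rho,u)+\int\phi_\alpha*\rho\;d\tr\fR_s\Big)ds\le\liminf_{\e\to0}\int_0^t\md^\e(\rho^\e,u^\e)\,ds<\infty .
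\end{equation}
The function $\phi_\alpha*\rho$ is lower semicontinuous, so $Z=\{\phi_\alpha*\rho<\infty\}$ is a Borel set. By \eqref{lsc}, $\fR$ is concentrated on $Z$. If $(t,x)\in Z$, then
\[
r^{-\alpha}\int_{B_r(x)}\rho(t,y)\,dy\le\int_{B_r(x)}\phi_\alpha(x-y)\rho(t,y)\,dy\to0\qquad\text{as }r\to0 .
\]
Since $\alpha\ge d$, Lebesgue's differentiation theorem gives $\rho=0$ almost everywhere on $Z$. This proves (d) and (H1).

\medskip\noindent\textbf{Step 4: strong convergence.}
Proposition \ref{prop:comp} now gives $\rho^\e\to\rho$ in $L^\gamma(\om)$ and $m^\e\to m$ in $L^1(\om)$. By \eqref{errors}, $p^\e\I_d+\Sigma^\e\to p(\rho)\I_d$ in $L^1(\om)$.

We may assume that $\rho^\e\to\rho$ almost everywhere, and that $u^\e\to u$ almost everywhere on $\{\rho>0\}$. Then $M[f^\e]\to M_{\rho,u}$ almost everywhere on $\{\rho>0\}\times\R^d$. Since the masses converge in $L^1(\om)$, Scheff\'e's lemma gives $M[f^\e]\to M_{\rho,u}$ in $L^1(\om\times\R^d)$. Finally, for every $\delta>0$,
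\[
\int|f^\e-M[f^\e]|\,dv\le\min\Big\{2\rho^\e,\frac{W^\e}{\mu(\rho^\e)}\Big\}\le2\delta+\frac{W^\e}{\mu(\delta)} .
\]
By \eqref{Wsmall}, $f^\e-M[f^\e]\to0$ in $L^1$. This proves (a).

\medskip\noindent\textbf{Step 5: the friction.}
Let $b>0$. By Lemma \ref{lem:G} and \eqref{ent},
\[
\limsup_{\e\to0}\int_{\om}\rho^\e|u^\e|^2\mathbf 1_{\{|u^\e|>R\}}\,dz\le\limsup_{\e\to0}\frac{C}{g^\e(R^2)}=\frac C{R^2}.
\]
On $\{|u^\e|\le R\}$ the kinetic energy density is at most $R^2\rho^\e$. Hence $\rho^\e|u^\e|^2$ is equi-integrable and tends to zero in $L^1(\{\rho=0\})$. By Vitali's theorem, $\rho^\e u^\e\otimes u^\e\to\rho u\otimes u$ in $L^1(\om)$. This proves (c).

It also shows that $E(\rho^\e,m^\e)$ converges in $L^1(\om)$. By the second bound of Lemma \ref{lem:G} and \eqref{ent}, $\mg^\e_M$ is then equi-integrable and tends to zero in $L^1(\{\rho=0\})$. Almost everywhere on $\{\rho>0\}$,
\[
\mg^\e_M\to b\int|v|^2v\,M_{\rho,u}\,dv=b(\rho|u|^2+(d+2)p)u .
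\]
By \eqref{errors}, $\mg^\e$ converges to this limit in $L^1(\om)$.

\medskip\noindent\textbf{Step 6: the limit system.}
It remains to pass to the limit in $\mathcal A^\e$. For fixed $r$, the term $\mathcal A^\e_{>r}$ converges weakly to the corresponding term for $(\rho,u)$, by \eqref{conv}. After integration in time, the contribution of $\mathcal A^\e_{<r}$ is $O(r^{(\alpha_*-\alpha)/2})$ uniformly in $\e$, by \eqref{nearfar}. The same bound holds for the limit, by \eqref{lsc}. Letting $\e\to0$ and then $r\to0$ in \eqref{mom}, we see that $(\rho,u)$ is a weak solution with defect $\fR$.

Finally, we integrate \eqref{ent} against a non-negative function of $t$ and let $\e\to0$. We use \eqref{lsc} for the alignment and Fatou's lemma for the friction. This gives \eqref{energy} and completes the proof of (b).\qed

\section{Global existence of weak solutions to the BGK-alignment model}\label{sec:ex}

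We prove Theorem \ref{thm:ex} by a fixed point argument in the macroscopic variables, in the spirit of \cite{BB00}. See \cite{CH24} for another construction when $n=0$ and $b=0$. The parameter $\e$ is now fixed.

\subsection{The linearized model}
For constants $a,\lambda>0$, let $\mathcal K$ be the set of $(\rho,m)\in L^1(\om)$ with $\rho\ge0$ such that, for almost every $t$,
\[
\int_{\T^d}\rho(t)\,dx=1,\qquad\int_{\T^d}E(\rho,m)(t)\,dx\le ae^{\lambda t}.
\]
This set is convex and closed. Given $(\rho,m)\in\mathcal K$, put
\[
F=\phi^\e_\alpha*m-v\,\phi^\e_\alpha*\rho-G^\e(v),\qquad M=M_{\rho,m/\rho}.
\]
The linear problem
\begin{equation}\label{lin}
\pa_tf+v\cdot\nabla_xf+\nabla_v\cdot(Ff)=\frac1\e(M-f),\qquad f|_{t=0}=f_0,
\end{equation}
has a unique solution, given by the method of characteristics. It is non-negative and has unit mass. If $n=0$, then $f\le2$ for $\e\le\e_0$, as in \eqref{fmax}.

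Hence there is $C_1=C_1(d,\gamma)$ with $\int E(\rho_f,m_f)\,dx\le C_1\mh(f)$. For $n>0$ this follows from $D\ge0$. For $n=0$ it follows from the elementary bound $\rho_f^{1+2/d}\le C\int|v|^2f\,dv$, valid for $f\le2$.

We have $v\cdot F\le C\Lambda(|v|^2+\|m\|_{L^1}^2)$, $\|m\|_{L^1}^2\le2\int E(\rho,m)\,dx$ and $|\nabla_v\cdot F|\le C\Lambda$. Computing as in Step 2 of the proof of Proposition \ref{prop:ent}, we get
\[
\frac d{dt}\mh(f)\le C_\e\Big(\mh(f)+\int_{\T^d}E(\rho,m)\,dx\Big),
\]
with $C_\e$ independent of $a$ and $\lambda$. Choose $a=2C_1\mh(f_0)$ and $\lambda=C_\e(1+2C_1)$. Gr\"onwall's lemma then gives $C_1\mh(f(t))\le ae^{\lambda t}$. So $\mathcal T(\rho,m):=(\rho_f,m_f)$ maps $\mathcal K$ into itself. The set $\mathcal K$ is not empty, since it contains the moments of $f_0$.

\subsection{Proof of Theorem \ref{thm_ext_dummy}}\label{thm_ext_dummy_sec}
\makeatletter\def\@currentlabel{\ref{thm:ex}}\makeatother\label{thm_ext_dummy}
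Let $q=1+\frac2n$ if $n>0$ and $q=2$ if $n=0$. As $(\rho,m)$ ranges over $\mathcal K$, the functions $f$ and $M$ are bounded in $L^\infty(0,T;L^q)$, and $F$ is locally bounded. Thus $(\pa_t+v\cdot\nabla_x)f=S_0+\nabla_v\cdot S_1$, with $S_0$ and $S_1$ bounded in $L^q_{\rm loc}$. By the averaging lemma of \cite{DLM91}, the averages $\int f\varphi(v)\,dv$ with $\varphi\in C_c^\infty(\R^d)$ form a relatively compact set in $L^1_{\rm loc}(\om)$. The uniform bound on $\iint(1+|v|^2)f(t)$ then shows that $\mathcal T(\mathcal K)$ is relatively compact in $L^1(\om)$.

To see that $\mathcal T$ is continuous, let $(\rho_j,m_j)\to(\rho,m)$ in $\mathcal K$. As in Step 4 of the proof of Theorem \ref{thm:main}, the equilibria $M_j$ converge to $M$ in $L^1$. The fields $F_j$ are locally bounded and converge to $F$ in $L^1_{\rm loc}$. So every weak limit in $L^q$ of the solutions $f_j$ solves \eqref{lin}, and it equals $f$ by uniqueness. With the compactness above, $\mathcal T(\rho_j,m_j)\to\mathcal T(\rho,m)$.

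By Schauder's theorem, $\mathcal T$ has a fixed point. The corresponding $f$ is a weak solution of \eqref{BGK}.\qed

\end{document}
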